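\documentclass[a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\swapnumbers
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exa}[thm]{Example}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Cb}{\mathrm{C}_{\mathrm{b}}}
\newcommand{\Mt}{\mathrm{M}_{\mathrm{t}}}
\newcommand{\tco}{\tau_{\mathrm{co}}}
\newcommand{\Pt}{\mathcal{P}_{\tau}}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dd}{\,\mathrm{d}}
\DeclareMathOperator{\id}{id}

\begin{document}

\title{Automatic equitightness of bi-continuous semigroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kruse and Schwenninger proved that all bi-continuous semigroups on a sequentially complete Saks space are quasi-equitight if the mixed topology is C-sequential and equals the submixed topology. We remove the second hypothesis and determine to what extent the first one is needed. On $\Cb(\Omega)$ with $\Omega$ metrisable it is necessary. For a Borel subset $\Omega$ of a Polish space it means that $\Omega$ is Polish, whereas for positive semigroups the exact condition is that $\Omega$ is Polish or countable. For Saks spaces with compact unit ball the exact condition is the Mazur property. This is strictly weaker than being C-sequential: we construct, in ZFC, a Banach space with the Mazur property that fails the Gelfand--Phillips property.
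\end{abstract}
\maketitle

\section{Introduction}

Transition semigroups on a space $\Cb(\Omega)$ of bounded continuous functions, dual semigroups and implemented semigroups rarely have norm-continuous orbits. K\"uhnemund's bi-continuous semigroups \cite{Ku03} accommodate them by adding a coarser locally convex topology $\tau$ to the Banach space $X$. Their definition controls the operators only along bounded $\tau$-convergent \emph{sequences}. Perturbation theory \cite{EF06,Fa04} and ergodic theory \cite{ALM11} often need a uniform estimate instead, called equitightness. A related requirement is equicontinuity for Wiweger's mixed topology $\gamma$ \cite{Wi61}.

Farkas showed that local equitightness is automatic on $\Cb(\Omega)$ for Polish $\Omega$ and asked where else this happens \cite[Theorem 2.4, Remark 2.5]{Fa04}. It can fail, by \cite[Examples 4.1, 4.2]{Fa11}. Automatic $\gamma$-equicontinuity was obtained by Kunze \cite[Sections 3, 4]{Kz09} under Mackey and Prokhorov type conditions, and by Kraaij \cite[Theorem 7.4]{Kr16} for C-sequential $(X,\gamma)$. The main theorem of Kruse and Schwenninger \cite[Theorem 3.17]{KS22} says that every bi-continuous semigroup is quasi-$\gamma$-equicontinuous if $(X,\gamma)$ is C-sequential, and quasi-equitight if, moreover, $\gamma$ equals the submixed topology $\gamma_s$. Later work builds on these hypotheses. They are verified for many function spaces in \cite{K24}, the identity $\gamma=\gamma_s$ is the route to equitightness in \cite[Theorem 3.10 (c)]{KSe22}, and the C-sequential theory is extended to other operator families in \cite{KSe26}.

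In this paper we look for conditions that are necessary as well as sufficient. Say that $X$ has property (AE) if all its bi-continuous semigroups are quasi-equitight. Our main result, Theorem \ref{thm:main}, gives
\begin{equation}\label{eq:chain}
(X,\gamma)\text{ is C-sequential}\quad\Longrightarrow\quad\text{(AE)}\quad\Longrightarrow\quad(X,\gamma)\text{ is a Mazur space},
\end{equation}
with no assumption on $\gamma_s$ and with the optimal range of exponential weights. These two implications have short proofs, and most of our work concerns their converses. Both are false in general, but in each of the following classes one of them is true, which characterises (AE) there.
\begin{enumerate}
\item[(i)] If the unit ball is $\tau$-compact, as for weak$^{\ast}$-topologies, then (AE) is equivalent to the Mazur property. To see that this weakens the C-sequential hypothesis one needs a Banach space with the Mazur property but without the Gelfand--Phillips property. Such a space was sought by Borodulin-Nadzieja and Plebanek \cite{BP10}. We construct one in Theorem \ref{thm:mazur_not_gp}, and we know of no earlier example in ZFC.
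\item[(ii)] If $(X,\gamma)$ is a Mackey space, all three conditions in \eqref{eq:chain} are equivalent.
\item[(iii)] If $\Omega$ is metrisable, then $\Cb(\Omega)$ has (AE) if and only if it is C-sequential (Theorem \ref{thm:Cb}). Among Borel subsets of Polish spaces, Farkas' theorem therefore holds for the Polish ones and for no others. For positive semigroups we find a different exact condition (Theorem \ref{thm:positive}), which $\Omega=\Q$ satisfies.
\end{enumerate}
We do not obtain an intrinsic description of (AE) for arbitrary Saks spaces. Also, our example showing that metrisability cannot be dropped in (iii) uses Jensen's principle $\diamondsuit$. All other results are proved in ZFC.

Section \ref{sect:notions} fixes the terminology. Section \ref{sect:tightness} contains the main theorem and the two counterexamples to the converses of \eqref{eq:chain}. In Section \ref{sect:applications} we treat spaces of continuous functions, dual spaces and spaces of operators.

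\section{Notions and preliminaries}\label{sect:notions}

Vector spaces are real or complex. We write $X'$ for the dual of a Banach space $X$ and $\mathcal{L}(X)$ for its bounded operators.

\begin{defn}
A \emph{Saks space} $(X,\|\cdot\|,\tau)$ is a Banach space with a locally convex topology $\tau$ generated by a directed system of seminorms $\Pt$ such that $\|x\|=\sup_{p\in\Pt}p(x)$ for all $x\in X$. It is \emph{sequentially complete} if norm-bounded $\tau$-Cauchy sequences are $\tau$-convergent. The \emph{mixed topology} $\gamma$ is the finest linear topology that agrees with $\tau$ on norm-bounded sets. The closed unit ball is denoted by $B$.
\end{defn}

Sequentially complete Saks spaces are exactly the triples of \cite[Assumption 2.1]{KS22}, see \cite[Remark 2.3]{KS22}.

\begin{rem}\label{rem:facts}
We use the following known facts.
\begin{enumerate}
\item[(a)] The topology $\gamma$ is locally convex and lies between $\tau$ and the norm topology. Its convergent sequences are the norm-bounded $\tau$-convergent ones \cite[I.1.10 Proposition]{Co78}.
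\item[(b)] A seminorm $q$ is $\gamma$-continuous if and only if $q_{\mid B}$ is $\tau$-continuous at zero. This is \cite[I.1.7 Corollary, I.1.8 Lemma]{Co78}, applied to $X\to X/\ker q$.
\item[(c)] A locally convex space is \emph{C-sequential} if and only if its sequentially continuous seminorms are continuous \cite[Theorem 1]{Sn73}, which we take as the definition. It is a \emph{Mazur space} if its sequentially continuous linear functionals are continuous. A Mazur space carrying its Mackey topology is C-sequential \cite[Corollary 7.6]{Wl81}.
\end{enumerate}
\end{rem}

\begin{defn}[{\cite[Definition 3]{Ku03}}]
Let $(X,\|\cdot\|,\tau)$ be a sequentially complete Saks space. A semigroup $(T(t))_{t\geq0}$ in $\mathcal{L}(X)$ is \emph{$\tau$-bi-continuous} if
\begin{enumerate}
\item[(i)] all orbits $t\mapsto T(t)x$ are $\tau$-continuous,
\item[(ii)] there are $M\geq1$ and $\omega\in\R$ with $\|T(t)\|\leq Me^{\omega t}$ for all $t\geq0$,
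\item[(iii)] $\sup_{t\leq t_0}p(T(t)x_n)\to0$ for all $t_0>0$, $p\in\Pt$ and $\gamma$-null sequences $(x_n)$.
\end{enumerate}
The infimum of all $\omega$ that occur in (ii) is the \emph{growth bound} $\omega_0(T)$.
\end{defn}

\section{Tightness, equicontinuity and sequential conditions}\label{sect:tightness}

It is convenient to phrase \cite[Definitions 3.3--3.5]{KS22} in terms of seminorms.

\begin{defn}
A seminorm $q$ on a Saks space is \emph{tight} if
\[
\forall\;\eps>0\;\exists\;p\in\Pt,\,C\geq0\;\forall\;x\in X:\;q(x)\leq Cp(x)+\eps\|x\|.
\]
A family $(S(t))_{t\in I}$ in $\mathcal{L}(X)$ is \emph{equitight} if $\sup_{t\in I}p(S(t)\,\cdot\,)$ is a tight seminorm for every $p\in\Pt$. For a single operator we say \emph{tight}. A semigroup $(T(t))_{t\geq0}$ is \emph{locally equitight} if $(T(t))_{t\leq t_0}$ is equitight for all $t_0>0$, and \emph{quasi-equitight} if $(e^{-\alpha t}T(t))_{t\geq0}$ is equitight for some $\alpha\in\R$. \emph{Quasi-$\gamma$-equicontinuity} is defined in the same way.
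\end{defn}

Finite sums and positive multiples of tight seminorms are tight. Moreover, $q$ is tight if for every $\eps>0$ there is a tight seminorm $q_\eps$ with $q\leq q_\eps+\eps\|\cdot\|$. We use this without further mention. The next observation makes the submixed topology unnecessary; compare \cite[Proposition 3.16]{KS22}.

\begin{prop}\label{prop:seminorm}
Let $(X,\|\cdot\|,\tau)$ be a Saks space.
\begin{enumerate}
\item[(a)] A seminorm on $X$ is tight if and only if it is $\gamma$-continuous.
\item[(b)] A norm-bounded family $(S(t))_{t\in I}$ in $\mathcal{L}(X)$ is equitight if and only if it is $\gamma$-equicontinuous.
\end{enumerate}
\end{prop}
\begin{proof}
(a) Tight seminorms are $\gamma$-continuous by Remark \ref{rem:facts} (b). Let $q$ be $\gamma$-continuous and $\eps>0$. There are $p\in\Pt$ and $\delta>0$ such that $q(y)\leq\eps$ whenever $\|y\|\leq1$ and $p(y)\leq\delta$. For $x\neq0$ we take $y:=x/(\|x\|+\delta^{-1}p(x))$ and obtain
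\[
q(x)\leq\eps\delta^{-1}p(x)+\eps\|x\|.
\]

(b) A $\gamma$-equicontinuous family is equitight by (a). Conversely, let the family be equitight with norm bound $M$, and let $q$ be a $\gamma$-continuous seminorm. From $q\leq Cp+\eps\|\cdot\|$ we get $\sup_tq(S(t)x)\leq C\sup_tp(S(t)x)+\eps M\|x\|$. Thus $\sup_tq(S(t)\,\cdot\,)$ is tight, hence $\gamma$-continuous.
\end{proof}

\begin{prop}\label{prop:local_global}
For a $\tau$-bi-continuous semigroup $T=(T(t))_{t\geq0}$ on a sequentially complete Saks space the following assertions are equivalent:
\begin{enumerate}
\item[(a)] $(T(t))_{t\leq1}$ is equitight.
\item[(b)] $T$ is locally equitight.
\item[(c)] $(e^{-\alpha t}T(t))_{t\geq0}$ is equitight and $\gamma$-equicontinuous for every $\alpha>\omega_0(T)$.
\item[(d)] $T$ is quasi-equitight.
\item[(e)] $T$ is quasi-$\gamma$-equicontinuous.
\end{enumerate}
\end{prop}
\begin{proof}
(a)$\Rightarrow$(b): Use Proposition \ref{prop:seminorm} (b) and $T(t)=T(t/n)^n$.

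(b)$\Rightarrow$(c): Given $\eps>0$, choose $t_0$ with $\|e^{-\alpha t}T(t)\|\leq\eps$ for $t\geq t_0$. Then
\[
\sup_{t\geq0}p(e^{-\alpha t}T(t)x)\leq e^{|\alpha|t_0}\sup_{t\leq t_0}p(T(t)x)+\eps\|x\|,\quad p\in\Pt,\;x\in X.
\]
So the rescaled semigroup is equitight, and Proposition \ref{prop:seminorm} (b) applies to it.

Clearly, (c) implies (d) and (e). Each of these implies (a), by Proposition \ref{prop:seminorm} (b) and since $e^{\alpha t}$ is bounded on $[0,1]$.
\end{proof}

The range of $\alpha$ in (c) is optimal. The translation semigroup on $\Cb(\R)$ with the compact-open topology has growth bound $0$, and $f\mapsto\sup_{t\geq0}|f(t)|$ is not tight.

\begin{defn}
A sequentially complete Saks space has \emph{automatic equitightness}, in short (AE), if every $\tau$-bi-continuous semigroup on it satisfies the equivalent conditions of Proposition \ref{prop:local_global}.
\end{defn}

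Necessary conditions for (AE) come from bounded generators. For operators of rank one this idea is due to Farkas \cite[Examples 4.1, 4.2]{Fa11}.

\begin{prop}\label{prop:bounded_gen}
Let $(X,\|\cdot\|,\tau)$ be a sequentially complete Saks space and $A\in\mathcal{L}(X)$ sequentially $\gamma$-continuous. Then $(e^{tA})_{t\geq0}$ is $\tau$-bi-continuous. If all $e^{tA}$ are tight, in particular if $X$ has \textup{(AE)}, then $A$ is tight.
\end{prop}
\begin{proof}
The semigroup is norm-continuous. For a $\gamma$-null sequence $(x_n)$ and $p\in\Pt$ we have $\sup_{t\leq t_0}p(e^{tA}x_n)\leq\sum_kt_0^k\,p(A^kx_n)/k!$, which tends to zero by dominated convergence. The second claim follows by taking $t>0$ small in
\[
p(Ax)\leq t^{-1}\bigl(p(e^{tA}x)+p(x)\bigr)+\|A-t^{-1}(e^{tA}-\id)\|\,\|x\|.\qedhere
\]
\end{proof}

For a Banach space $Y$ we equip $X\times Y$ with the maximum norm and the seminorms $(x,y)\mapsto\max(p(x),\|y\|)$, $p\in\Pt$. This is a sequentially complete Saks space whenever $X$ is one. We can now state the main theorem.

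\begin{thm}\label{thm:main}
Let $(X,\|\cdot\|,\tau)$ be a sequentially complete Saks space.
\begin{enumerate}
\item[(a)] If $(X,\gamma)$ is C-sequential, then $X$ has \textup{(AE)}. That is, $(e^{-\alpha t}T(t))_{t\geq0}$ is equitight and $\gamma$-equicontinuous for every $\tau$-bi-continuous semigroup $T$ and every $\alpha>\omega_0(T)$.
\item[(b)] $(X,\gamma)$ is C-sequential if and only if $X\times Y$ has \textup{(AE)} for all Banach spaces $Y$.
\item[(c)] If $X$ has \textup{(AE)}, then $(X,\gamma)$ is a Mazur space.
\item[(d)] If $B$ is $\tau$-compact or $(X,\gamma)$ is a Mackey space, then $X$ has \textup{(AE)} if and only if $(X,\gamma)$ is a Mazur space.
\item[(e)] The converse of \textup{(c)} is false in general. The converse of \textup{(a)} is false even for spaces with $\tau$-compact unit ball.
\end{enumerate}
\end{thm}
\begin{proof}
(a) The seminorm $\sup_{t\leq1}p(T(t)\,\cdot\,)$ is sequentially $\gamma$-continuous, hence $\gamma$-continuous (cf.\ \cite[Theorem 2.3]{KSe26}). It is tight by Proposition \ref{prop:seminorm} (a).

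(b) Let $(X,\gamma)$ be C-sequential and let $q$ be a seminorm on $X\times Y$ that is sequentially continuous for the mixed topology. Then $q(\cdot,0)$ is tight on $X$ and $q(0,\cdot)$ is norm-continuous on $Y$. Hence $q$ is tight, and (a) applies to $X\times Y$.

Conversely, let $q$ be a sequentially $\gamma$-continuous seminorm on $X$. Let $Y$ be the completion of $(X/\ker q,q)$ and $\pi\colon X\to Y$ the canonical map. The operator $A(x,y):=(0,\pi x)$ is bounded and sequentially continuous for the mixed topology. It is tight by Proposition \ref{prop:bounded_gen}. Since $q(x)=\|\pi x\|$, the seminorm $q$ is tight.

(c) We may assume $X\neq\{0\}$. Choose $x_0\in X$ and $p\in\Pt$ with $p(x_0)=1$. If $\varphi$ is a sequentially $\gamma$-continuous linear functional, then $Ax:=\varphi(x)x_0$ is tight by Proposition \ref{prop:bounded_gen}. So $|\varphi|=p\circ A$ is tight.

(d) Let $(X,\gamma)$ be a Mazur space. The Mackey case follows from (a) and Remark \ref{rem:facts} (c). Let $B$ be $\tau$-compact. By Proposition \ref{prop:seminorm} (a), $E:=(X,\gamma)'$ is a closed subspace of $X'$. On $B$ the Hausdorff topology $\sigma(X,E)$ is coarser than $\tau$, so both agree there. In particular, $B$ is $\sigma(X,E)$-compact, and the Mackey--Arens theorem gives $E'=X$.

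Let $T$ be a $\tau$-bi-continuous semigroup. The Mazur property implies $T(t)'E\subset E$. The semigroup $S(t):=T(t)'_{\mid E}$ is weakly continuous because $E'=X$. It is therefore strongly continuous \cite[Theorem I.5.8]{EN00}. Thus for $y\in E$ the set $\{S(t)y\mid t\leq1\}$ is norm-compact. Covering it by finitely many $\eps$-balls with centres in $E$, we see that $q_y(x):=\sup_{t\leq1}|y(T(t)x)|$ is tight.

Let $p\in\Pt$ and $\eps>0$. As $p_{\mid B}$ is $\sigma(X,E)$-continuous, the scaling argument of Proposition \ref{prop:seminorm} (a) yields $y_1,\dots,y_m\in E$ with $p\leq\sum_j|y_j|+\eps\|\cdot\|$. Hence
\[
\sup_{t\leq1}p(T(t)x)\leq\sum_{j=1}^mq_{y_j}(x)+\eps\sup_{t\leq1}\|T(t)\|\,\|x\|,
\]
and $(T(t))_{t\leq1}$ is equitight.

(e) See Example \ref{ex:measures} and Theorem \ref{thm:mazur_not_gp} below.
\end{proof}

\begin{exa}\label{ex:measures}
Let $X:=\Mt(\R)$ be the space of bounded Borel measures with the variation norm and $\tau:=\sigma(\Mt(\R),\Cb(\R))$. This is a sequentially complete Saks space, and the adjoint $T$ of the left translation semigroup is $\tau$-bi-continuous on it \cite[Theorem 3.5]{Fa11}.

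The space $(X,\gamma)$ is a Mazur space. Indeed, if $\varphi$ is a sequentially $\gamma$-continuous linear functional, then $g(x):=\varphi(\delta_x)$ defines $g\in\Cb(\R)$. Every $\mu\in X$ is the $\tau$-limit of a bounded sequence of finitely supported measures, so $\varphi(\mu)=\int g\dd\mu$.

Let $f(x):=\sin(2^n\pi x)$ for $x\in[n,n+1]$, $n\geq1$, and $f(x):=0$ for $x\leq1$. For $m>n$ and $t=2^{-n-1}$ we have $\langle T(t)(\delta_n-\delta_m),f\rangle=f(n+t)-f(m+t)=1$. If $(T(t))_{t\leq1}$ were equitight, the choice $\eps=1/4$ would give $g_1,\dots,g_k\in\Cb(\R)$ with
\[
1\leq\max_{j\leq k}|g_j(n)-g_j(m)|+\tfrac12\quad\text{for all }m>n.
\]
This contradicts the Bolzano--Weierstra{\ss} theorem. So $X$ fails (AE).
\end{exa}

\begin{rem}
The example shows that \cite[Theorem 4.6]{KS22} fails for $\Omega=\R$. Its proof rests on the assertion in \cite[Proposition 3.22 (a), Corollary 3.23 (a)]{KS22} that the unit ball of $\Mt(\Omega)$ is $\tau$-compact, but $(\delta_n)_{n\in\N}$ has no $\tau$-cluster point in $\Mt(\R)$. We use none of these statements.
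\end{rem}

We turn to the second counterexample. A Banach space $E$ has the \emph{Mazur property} if every weak$^{\ast}$-sequentially continuous linear functional on $E'$ is given by an element of $E$. For the Saks space $(E',\|\cdot\|,\sigma(E',E))$ the $\gamma$-null sequences are the weak$^{\ast}$-null sequences, and $(E',\gamma)'=E$ by the Krein--\v{S}mulian theorem. So $E$ has the Mazur property exactly if $(E',\gamma)$ is a Mazur space. Weakly compactly generated spaces, in particular separable ones, have this property, see \cite{Ed79}. A bounded subset of $E$ is \emph{limited} if weak$^{\ast}$-null sequences converge uniformly on it. The space $E$ has the \emph{Gelfand--Phillips property} if its limited sets are relatively compact.

A set $I$, or its cardinality, is \emph{measure-free} if every finite measure on the power set of $I$ that vanishes on singletons is zero. The next two propositions use standard arguments. For the first, compare \cite[Theorem 1]{MC16} and \cite{Ed79,Ka86}. For the second, compare \cite[\S544]{Fr5}.

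\begin{prop}\label{prop:mazur}
\begin{enumerate}
\item[(a)] Let $F$ be a closed subspace of a Banach space $G$ such that $F$ and $G/F$ have the Mazur property. If $F$ is reflexive or the unit ball of $G'$ is weak$^{\ast}$-sequentially compact, then $G$ has the Mazur property.
\item[(b)] If $I$ is measure-free and the Banach spaces $G_i$, $i\in I$, have the Mazur property, then so does their $\ell^1$-sum.
\end{enumerate}
\end{prop}
\begin{proof}
Let $\varphi$ be a weak$^{\ast}$-sequentially continuous linear functional on the dual in question. Then $\varphi$ is bounded.

(a) After subtracting an element of $G$, we may assume that $\varphi$ vanishes on $F^\perp=(G/F)'$. So $\varphi(g')=\psi(g'_{\mid F})$ for some $\psi\in F''$, and we have to show $\psi\in F$. This is clear for reflexive $F$. In the other case let $(f_n')$ be weak$^{\ast}$-null in $F'$, with norm-preserving extensions $g_n'$. Every subsequence of $(g_n')$ has a further subsequence that is weak$^{\ast}$-convergent, and the limit lies in $F^\perp$. Hence $\psi(f_n')=\varphi(g_n')\to0$, and $\psi\in F$.

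(b) The restriction of $\varphi$ to $G_i'$ is some $g_i\in G_i$, and $\sum_i\|g_i\|\leq\|\varphi\|$. After subtracting $(g_i)_{i\in I}$, we may assume that $\varphi$ vanishes on each $G_i'$. Fix $x'$ in the $\ell^\infty$-sum of the $G_i'$. The set function $J\mapsto\varphi(\one_Jx')$ is countably additive on the power set of $I$, since $(\one_{J_n}x')$ is weak$^{\ast}$-null if $J_n\downarrow\varnothing$. Its variation vanishes on singletons, hence is zero. Thus $\varphi(x')=0$.
\end{proof}

\begin{prop}\label{prop:index}
There is a measure-free set $I$ of maps $\rho\colon\N\to[0,1]$ such that for every infinite $N\subset\N$ there is $\rho\in I$ with $\rho(N)$ dense in $[0,1]$.
\end{prop}
\begin{proof}
Let $\lambda$ be the product of the Lebesgue measures on $[0,1]^\N$. For fixed $N$ the set $\rho(N)$ is dense for $\lambda$-almost every $\rho$. So it suffices to find a measure-free set that is not $\lambda$-null. If the continuum $\mathfrak{c}$ is measure-free, take $[0,1]^\N$.

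Otherwise let $\kappa\leq\mathfrak{c}$ be the least cardinal that is not measure-free, and $\nu$ a probability measure on its power set vanishing on singletons. By minimality $\nu([0,\xi))=0$ for $\xi<\kappa$. An injection $\kappa\to\R$ maps $\nu$ to a Borel probability measure without point masses, and a suitable Borel map takes the latter to $\lambda$. Hence there is $f\colon\kappa\to[0,1]^\N$ that maps $\nu$ to $\lambda$.

The sets $f([0,\xi))$, $\xi<\kappa$, are measure-free. Suppose they are all $\lambda$-null, and choose open sets $U_\xi\supset f([0,\xi))$ with $\lambda(U_\xi)\leq1/2$. As $[0,1]^\N$ has a countable base, $\{(\xi,\rho)\mid\rho\in U_\xi\}$ is a countable union of measurable rectangles. By Fubini's theorem $h(\rho):=\nu(\{\xi\mid\rho\in U_\xi\})$ is a Borel function with $\int h\dd\lambda\leq1/2$. But $h\circ f=1$, so $\int h\dd\lambda=1$, a contradiction.
\end{proof}

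The construction below combines spaces generated by almost disjoint families, as in \cite{JL74}, with a diagonal embedding in the manner of \cite{DFJP74}. The embedding allows us to glue these spaces along a copy of $\ell^2$ instead of $c_0$, so that the reflexive case of Proposition \ref{prop:mazur} (a) applies.

\begin{thm}\label{thm:mazur_not_gp}
There is a Banach space $E$ with the Mazur property that contains a limited sequence equivalent to the unit vector basis of $\ell^2$. In particular, $E$ fails the Gelfand--Phillips property. The Saks space $(E',\|\cdot\|,\sigma(E',E))$ has \textup{(AE)}, but $(E',\gamma)$ is not C-sequential.
\end{thm}
\begin{proof}
Take $I$ from Proposition \ref{prop:index} and discard all $\rho$ whose range is not dense. Let $e_n$ denote the $n$-th unit sequence.

\emph{Step 1.} For $\rho\in I$ we construct a closed subspace $Y_\rho$ of $\ell^\infty$ containing $c_0$ such that
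\begin{equation}\label{eq:kill}
\inf_{n\in N}|y_n'(e_n)|=0\quad\text{if $\rho(N)$ is dense and $(y_n')_{n\in N}$ is weak$^{\ast}$-null in $Y_\rho'$.}
\end{equation}
Consider all bounded families $(a_n)_{n\in N}$ in $\ell^1$ such that $N\subset\N$, $\rho(N)$ is dense and $\inf_{n\in N}|a_n(n)|>0$. There is at least one and there are at most $\mathfrak{c}$ of them. So we can assign such a family $(a_n^s)_{n\in N_s}$ to each $s\in[0,1]$ in such a way that every family occurs uncountably often.

Choose an infinite set $M_s\subset N_s$ along which $\rho(n)\to s$. The restrictions of the $a_n^s$, $n\in M_s$, to $M_s$ do not tend to zero in norm. By Schur's theorem they do not tend to zero weakly in $\ell^1(M_s)$. As they are bounded, there is $A_s\subset M_s$ with
\begin{equation}\label{eq:As}
\langle a_n^s,\one_{A_s}\rangle\not\to0\quad(n\to\infty,\ n\in N_s).
\end{equation}
Let $Y_\rho$ be the closed span of $c_0$ and all $\one_{A_s}$. The set $A_s\cap A_{s'}$ is finite for $s\neq s'$. Hence $Y_\rho/c_0$ is isometric to a space $c_0(\Gamma)$ whose unit vectors are the non-zero classes of the $\one_{A_s}$. In particular, an element of $Y_\rho'$ that vanishes on $c_0$ vanishes at $\one_{A_s}$ for all but countably many $s$.

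Suppose that $(y_n')_{n\in N}$ violates \eqref{eq:kill}. The restrictions $a_n\in\ell^1$ of $y_n'$ to $c_0$ form one of our families, and $y_n'-a_n$ vanishes on $c_0$. So for all but countably many $s$ we have $y_n'(\one_{A_s})=\langle a_n,\one_{A_s}\rangle$ for all $n\in N$. The family $(a_n)_{n\in N}$ is assigned to one of these $s$. Then \eqref{eq:As} contradicts the fact that $(y_n')$ is weak$^{\ast}$-null.

\emph{Step 2.} For $m\geq1$ we define an equivalent norm on $\ell^\infty$ by
\[
\|y\|_{(m)}:=\frac1m\sup_{J\subset\N,\,|J|=m}\sum_{n\in J}|y(n)|.
\]
Let $W_\rho$ be the $\ell^2$-sum of the spaces $(Y_\rho,\|\cdot\|_{(m)})$, $m\geq1$, and $W_0\subset W_\rho$ the $\ell^2$-sum of the spaces $(c_0,\|\cdot\|_{(m)})$. For $z\in\ell^2$ let $z^\ast$ be the decreasing rearrangement of $|z|$. Then $\|z\|_{(m)}=\frac1m\sum_{j\leq m}z^\ast(j)\geq z^\ast(m)$. By Hardy's inequality, $\Delta z:=(z,z,\dots)$ lies in $W_0$ and
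\[
\|z\|_{\ell^2}\leq\|\Delta z\|\leq2\|z\|_{\ell^2}.
\]

We claim that $Q_\rho:=W_\rho/\Delta\ell^2$ has the Mazur property. Its subspace $W_0/\Delta\ell^2$ is separable. The corresponding quotient $W_\rho/W_0$ is a countable $\ell^2$-sum of spaces isomorphic to $c_0(\Gamma)$, hence weakly compactly generated. Further, every separable subspace of $Y_\rho$ lies in the closed span of $c_0$ and countably many $\one_{A_s}$, and so has a separable dual. Thus the separable subspaces of $W_\rho$ have separable duals too. This implies that the unit ball of $W_\rho'$, and hence that of $Q_\rho'$, is weak$^{\ast}$-sequentially compact \cite[Chapter XIII]{Di84}. The claim follows from Proposition \ref{prop:mazur} (a).

\emph{Step 3.} Let $W$ be the $\ell^1$-sum of the $W_\rho$, $\rho\in I$, and $V\subset W$ the $\ell^1$-sum of their subspaces $\Delta\ell^2$. The map $V\to\ell^2$, $(\Delta z_\rho)_\rho\mapsto\sum_\rho z_\rho$, is bounded and onto. Let $L$ be its kernel and put
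\[
E:=W/L,\qquad Z:=V/L.
\]
Then $Z$ is isomorphic to $\ell^2$, and $E/Z=W/V$ is the $\ell^1$-sum of the $Q_\rho$. By parts (b) and (a) of Proposition \ref{prop:mazur}, $E$ has the Mazur property. Let $j_\rho\colon W_\rho\to E$ be the canonical contraction. The vectors $u_n:=j_\rho\Delta e_n$ do not depend on $\rho$. They correspond to the unit vectors under the isomorphism $Z\to\ell^2$.

\emph{Step 4.} Suppose that $\{u_n\mid n\in\N\}$ is not limited. A weak$^{\ast}$-null sequence converges uniformly on finite sets. So, after passing to a subsequence and reindexing, we find $\eps>0$, an infinite $N\subset\N$ and a weak$^{\ast}$-null sequence $(x_n')_{n\in N}$ in the unit ball of $E'$ with $|x_n'(u_n)|\geq\eps$. Choose $\rho\in I$ with $\rho(N)$ dense, and $k$ with $(\sum_{m>k}m^{-2})^{1/2}\leq\eps/2$. Define
\[
y_n'(y):=x_n'\bigl(j_\rho(\underbrace{y,\dots,y}_{k},0,0,\dots)\bigr),\quad y\in Y_\rho.
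\]
Then $(y_n')_{n\in N}$ is weak$^{\ast}$-null in $Y_\rho'$. Since $\|e_n\|_{(m)}=1/m$, we have $|y_n'(e_n)|\geq\eps/2$ for all $n\in N$. This contradicts \eqref{eq:kill}.

\emph{Step 5.} The space $E'$ has (AE) by Theorem \ref{thm:main} (d). By Step 4 the seminorm $q(x'):=\sup_n|x'(u_n)|$ is sequentially $\gamma$-continuous. The Hahn--Banach theorem gives a bounded sequence $(v_n')$ in $E'$ biorthogonal to $(u_n)$. We have $q(v_n'-v_m')=1$ for $n\neq m$. The Bolzano--Weierstra{\ss} argument of Example \ref{ex:measures} shows that $q$ is not tight, hence not $\gamma$-continuous.
\end{proof}

\section{Applications}\label{sect:applications}

We begin with spaces of continuous functions. A \emph{$k_\R$-space} is a completely regular Hausdorff space $\Omega$ on which a real function is continuous as soon as its restrictions to compact sets are. Metrisable spaces are examples. For such $\Omega$ the space $\Cb(\Omega)$ is a sequentially complete Saks space with the supremum norm and the compact-open topology $\tco$, given by the seminorms $p_K(f):=\sup_K|f|$ for compact $K$. Its mixed topology is the strict topology $\beta_0$, and $(\Cb(\Omega),\beta_0)'$ is the space $\Mt(\Omega)$ of bounded Radon measures \cite[Theorems 2.4, 4.4]{Se72}.

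We write $\mu(f):=\int f\dd\mu$, and $\Mt(\Omega)$ carries the weak topology $\sigma(\Mt(\Omega),\Cb(\Omega))$. A norm-bounded set $H\subset\Mt(\Omega)$ is \emph{uniformly tight} if for every $\eps>0$ there is a compact $K$ with $|\mu|(\Omega\setminus K)\leq\eps$ for all $\mu\in H$. This holds if and only if the seminorm $q_H(f):=\sup_{\mu\in H}|\mu(f)|$ is tight, because
\[
|\mu|(\Omega\setminus K)=\sup\{|\mu(f)|\mid\|f\|_\infty\leq1,\ f_{\mid K}=0\}.
\]

The space $\Omega$ is a \emph{Prokhorov space} if compact sets of Radon probability measures are uniformly tight. The same then holds for compact sets of positive Radon measures: rescale, and put the missing mass at a fixed point. The space $\Omega$ is \emph{strongly measure compact} if every finite positive Baire measure extends to a Radon measure. For metrisable $\Omega$ this says that all finite Borel measures are Radon.

The following translation is essentially part of the theory of strict topologies \cite{MW72,Se72}. We give a direct proof.

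\begin{prop}\label{prop:dictionary}
Let $\Omega$ be a $k_\R$-space.
\begin{enumerate}
\item[(a)] If $H$ is a compact set of positive Radon measures, then $q_H$ is sequentially $\beta_0$-continuous.
\item[(b)] $(\Cb(\Omega),\beta_0)$ is a Mazur space if and only if $\Omega$ is strongly measure compact.
\item[(c)] $(\Cb(\Omega),\beta_0)$ is C-sequential if and only if $\Omega$ is a strongly measure compact Prokhorov space.
\end{enumerate}
\end{prop}
\begin{proof}
(a) Let $(f_n)$ be $\beta_0$-null. The function $g_n:=\sup_{k\geq n}|f_k|$ is bounded and continuous on compact sets, hence continuous, and $g_n\downarrow0$. By Dini's theorem on $H$ we get $q_H(f_n)\leq\sup_{\mu\in H}\mu(g_n)\to0$.

(b) Baire measures are sequentially $\beta_0$-continuous by dominated convergence. Conversely, a sequentially $\beta_0$-continuous linear functional $\varphi$ satisfies $\varphi(f_n)\to0$ whenever $f_n\downarrow0$, by Dini's theorem. So it is given by a Baire measure \cite[Theorem 7.10.1]{Bo07}. The claim follows since $\Cb(\Omega)$ separates Baire measures.

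(c) Necessity follows from (a) and (b). For sufficiency let $q$ be a sequentially $\beta_0$-continuous seminorm and $H$ the set of linear functionals dominated by $q$. Then $H\subset\Mt(\Omega)$ by (b), and $q=q_H$ by the Hahn--Banach theorem. The function $\widetilde q(f):=\sup\{q(g)\mid|g|\leq|f|\}$ also tends to zero along $\beta_0$-null sequences. Hence the positive linear functionals dominated by $\widetilde q$ form a compact set of positive Radon measures, which is uniformly tight. This set contains $|\mu|$ for all $\mu\in H$, as $|\mu|(|f|)=\sup_{|g|\leq|f|}|\mu(g)|$. Thus $q$ is tight.
\end{proof}

\begin{thm}\label{thm:Cb}
Let $\Omega$ be metrisable, or a $k_\R$-space that admits a continuous metric and contains an uncountable compact set. Then the following assertions are equivalent:
\begin{enumerate}
\item[(a)] Every $\tco$-bi-continuous semigroup on $\Cb(\Omega)$ is quasi-equitight.
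\item[(b)] $(\Cb(\Omega),\beta_0)$ is C-sequential.
\item[(c)] $\Omega$ is a strongly measure compact Prokhorov space.
\end{enumerate}
\end{thm}
\begin{proof}
By Theorem \ref{thm:main} and Proposition \ref{prop:dictionary} it remains to deduce the Prokhorov property from (a). Let $H\neq\varnothing$ be a compact set of Radon probability measures and $d$ a continuous metric on $\Omega$. The weak topology on the Radon probability measures of $(\Omega,d)$ is induced by a metric $d_{\mathrm w}$ \cite[Theorem 8.3.2]{Bo07}. The canonical map from $H$ into this space is continuous and injective, so $H$ is metrisable.

\emph{Case 1: $\Omega$ contains an uncountable compact set.} This set is metrisable, so it contains a copy $C$ of the Cantor set. There is a continuous surjection $C\to H$. By Dugundji's theorem \cite{Du51} it extends to a continuous map $x\mapsto\mu_x$ from $(\Omega,d)$ into the convex hull of $H$. Then $Pf(x):=\mu_x(f)$ defines a positive operator on $\Cb(\Omega)$ with $P\one=\one$. It is sequentially $\beta_0$-continuous by Proposition \ref{prop:dictionary} (a), applied to the sets $\{\mu_x\mid x\in K\}$ for compact $K$. By (a) and Proposition \ref{prop:bounded_gen} with $A:=P-\id$, the operator $P$ is tight. Hence $q_H=p_C\circ P$ is tight.

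\emph{Case 2: $d$ induces the topology of $\Omega$.} First let $G$ be a closed set of isolated points of $\Omega$. The functions $\mu\mapsto\mu(G\setminus F)$, for finite $F\subset G$, are continuous on $H$ and decrease to zero. Dini's theorem gives
\begin{equation}\label{eq:discrete}
\inf_{F\subset G\text{ finite}}\;\sup_{\mu\in H}\mu(G\setminus F)=0.
\end{equation}
So we may assume that the closed set $D$ of non-isolated points is not empty. For $x\in\Omega$ choose $r(x)\in D$ with $d(x,r(x))\leq2d(x,D)$. Then $r$ is a continuous retraction onto $D$. Let $H_1$ be the compact set of the image measures $\mu\circ r^{-1}$, $\mu\in H$.

We show that $H_1$ is uniformly tight. Take a sequence $(\mu_n)$ in $H_1$ that has every element of $H_1$ as a cluster point. Choose probability measures $\lambda_n$ with finite support in $D$ and $d_{\mathrm w}(\lambda_n,\mu_n)<1/n$. No atom of $\lambda_n$ is isolated in $\Omega$. Moving the atoms slightly, we obtain a finitely supported probability measure $\widetilde\lambda_n$, singular to $\lambda_n$, with $d_{\mathrm w}(\widetilde\lambda_n,\lambda_n)<1/n$. The set $H_2:=H_1\cup\{\lambda_n,\widetilde\lambda_n\mid n\in\N\}$ is compact. Each function $\mu\mapsto\mu(f)$ is uniformly continuous on $H_2$, so $\nu_n:=\lambda_n-\widetilde\lambda_n$ tends weakly to zero.

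Choose pairwise distinct points $x_0,x_1,\dots$ with $x_n\to x_0$, and disjointly supported continuous functions $h_n\colon\Omega\to[0,1]$ with $h_n(x_n)=1$ for $n\geq1$. The series
\[
Af:=\sum_{n\geq1}\nu_n(f)h_n,\quad f\in\Cb(\Omega),
\]
converges uniformly. With $K_0:=\{x_n\mid n\geq0\}$ we have
\[
p_{K_0}(Af)=\|Af\|_\infty=\sup_n|\nu_n(f)|\leq2q_{H_2}(f).
\]
Thus $A$ is bounded and sequentially $\beta_0$-continuous. It is tight by Proposition \ref{prop:bounded_gen}, so $(\nu_n)$ is uniformly tight. Let $\eps>0$. As $\lambda_n\leq|\nu_n|$, there is a compact $K$ with $\lambda_n(K)\geq1-\eps$ for all $n$. Since $\mu\mapsto\mu(K)$ is upper semicontinuous, the same bound holds on $H_1$. In other words, $\mu(r^{-1}(K))\geq1-\eps$ for all $\mu\in H$.

Finally, put $G_k:=\{x\mid d(x,D)\geq1/k\}$ for $k\geq1$. By \eqref{eq:discrete} there are finite sets $F_k\subset G_k$ with $\mu(G_k\setminus F_k)\leq2^{-k}\eps$ for all $\mu\in H$. The closed set
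\[
L:=r^{-1}(K)\setminus\bigcup_{k\geq1}(G_k\setminus F_k)
\]
satisfies $\mu(L)\geq1-2\eps$ for all $\mu\in H$. A sequence $(y_n)$ in $L$ either has infinitely many terms in some $F_k$, or $d(y_n,K)\leq2d(y_n,D)\to0$. In both cases it has a convergent subsequence. So $L$ is compact and $H$ is uniformly tight.
\end{proof}

Case 2 relies on cancellation in the measures $\nu_n$. For positive semigroups the answer is indeed different. To find it we need a variant of Le Cam's argument \cite{LC57} for convergent sequences of measures.

\begin{prop}\label{prop:gluing}
Let $(\Omega,d)$ be a metric space, $Z$ a compact metric space and $z\mapsto\mu_z$ a continuous map from $Z$ to the positive Radon measures on $\Omega$. Call $S\subset Z$ \emph{good} if $\{\mu_z\mid z\in S\}$ is uniformly tight. If a non-empty closed set $F\subset Z$ and all compact subsets of $Z\setminus F$ are good, then $Z$ is good.
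\end{prop}
\begin{proof}
Let $\eps>0$ and choose a compact $K\neq\varnothing$ with $\mu_z(\Omega\setminus K)<\eps$ for $z\in F$. Put $U_0:=\Omega$, $V_0:=Z$ and, for $n\geq1$,
\[
U_n:=\{x\mid d(x,K)<\tfrac1n\},\qquad V_n:=\{z\mid\operatorname{dist}(z,F)<\tfrac1n,\ \mu_z(\Omega\setminus U_n)<\eps\}.
\]
The sets $V_n$ are open by upper semicontinuity, and they decrease to $F$. For $n\geq0$ choose a compact $L_n$ with $\mu_z(\Omega\setminus L_n)<\eps$ for all $z\in Z\setminus V_{n+1}$. The set $L:=K\cup\bigcup_{n\geq0}(L_n\cap\overline{U_n})$ is compact, since every neighbourhood of $K$ contains almost all $\overline{U_n}$. Each $z\notin F$ lies in some $V_n\setminus V_{n+1}$, and then $\mu_z(\Omega\setminus L)<2\eps$.
\end{proof}

A semigroup of positive operators on $\Cb(\Omega)$ is \emph{Markovian} if it fixes $\one$.

\begin{thm}\label{thm:positive}
For metrisable $\Omega$ the following assertions are equivalent:
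\begin{enumerate}
\item[(a)] Every positive $\tco$-bi-continuous semigroup on $\Cb(\Omega)$ is quasi-equitight.
\item[(b)] Every Markovian $\tco$-bi-continuous semigroup on $\Cb(\Omega)$ is quasi-equitight.
\item[(c)] $\Omega$ is strongly measure compact, and it is a Prokhorov space or all its compact subsets are countable.
\end{enumerate}
\end{thm}
\begin{proof}
(a)$\Rightarrow$(b) is obvious.

(b)$\Rightarrow$(c): For a Borel probability measure $\mu$ put $Pf:=\mu(f)\one$. The semigroup generated by $P-\id$ is Markovian. So $P$ is tight by Proposition \ref{prop:bounded_gen}, and $\mu$ is Radon. If $\Omega$ contains an uncountable compact set, it is a Prokhorov space by Case 1 of the proof of Theorem \ref{thm:Cb}, where only a Markovian semigroup was used.

(c)$\Rightarrow$(a): By Theorem \ref{thm:Cb} we may assume that all compact sets are countable. Then every finite Borel measure is carried by a countable set. Let $T$ be positive and $\tco$-bi-continuous. By Proposition \ref{prop:dictionary} (b), $\mu_{t,x}:=T(t)'\delta_x$ is a positive Radon measure. Fix a compact $K\subset\Omega$. The map $(t,x)\mapsto\mu_{t,x}$ is continuous on $[0,1]\times K$, and we have to show that this set is good.

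Fix $x\in K$ and put $u(t):=\mu_{t,x}$. The function $t\mapsto u(t)(S)$ is lower semicontinuous for open $S$, and therefore measurable for every Borel set $S$. The finite Borel measure $\int_0^2u(t)\dd t$ is carried by a countable set $D$. So $u(t)\in\ell^1(D)$ for almost all $t\in[0,2]$, and $u$ is Bochner integrable on $[0,2]$ for the variation norm. We now use the classical argument that measurable orbits are continuous \cite[Section 10.2]{HP57}. Let $0<t\leq1$, $|h|<t/2$ and $M:=\sup_{s\leq1}\|T(s)\|$. For $0\leq s\leq t/2$ we have $u(t+h)-u(t)=T(s)'(u(t+h-s)-u(t-s))$. Hence
\[
\|u(t+h)-u(t)\|\leq\frac{2M}{t}\int_0^{t/2}\|u(t+h-s)-u(t-s)\|\dd s\longrightarrow0\quad(h\to0)
\]
by the continuity of translations in $L^1$. Thus $u$ is norm-continuous on $(0,1]$. Norm-compact sets of Radon measures are uniformly tight. So Proposition \ref{prop:gluing} with $F:=\{(0,x)\}$ shows that $[0,1]\times\{x\}$ is good.

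Let $U$ be the union of all relatively open $V\subset K$ for which $[0,1]\times V$ is good. Finite unions of good sets are good, so all compact subsets of $[0,1]\times U$ are good. Suppose that $U\neq K$. The countable compact set $K\setminus U$ has an isolated point $x$. Choose a compact neighbourhood $N$ of $x$ in $K$ with $N\setminus\{x\}\subset U$. By Proposition \ref{prop:gluing} with $F:=[0,1]\times\{x\}$, the set $[0,1]\times N$ is good. Then $x\in U$, a contradiction. Hence $U=K$.
\end{proof}

\begin{cor}\label{cor:borel}
\begin{enumerate}
\item[(a)] Let $\Omega$ be a coanalytic, for instance a Borel, subset of a Polish space. Then $\Cb(\Omega)$ has \textup{(AE)} if and only if $\Omega$ is Polish.
\item[(b)] Let $\Omega$ be a Borel subset of a Polish space. All positive $\tco$-bi-continuous semigroups on $\Cb(\Omega)$ are quasi-equitight if and only if $\Omega$ is Polish or countable.
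\item[(c)] Let $\Omega$ be completely metrisable. Then $\Cb(\Omega)$ has \textup{(AE)} if and only if the weight of $\Omega$ is measure-free.
\end{enumerate}
\end{cor}
\begin{proof}
Coanalytic sets are universally measurable, hence strongly measure compact. By Preiss' theorem \cite{Pr73} a coanalytic subset of a Polish space is a Prokhorov space if and only if it is Polish. Uncountable Borel sets contain a Cantor set. Complete metric spaces are Prokhorov spaces, and all their finite Borel measures are Radon if and only if their weight is measure-free \cite[437V, 438H]{Fr4}. Now apply Theorems \ref{thm:Cb} and \ref{thm:positive}.
\end{proof}

Thus all positive bi-continuous semigroups on $\Cb(\Q)$ are quasi-equitight, although $(\Cb(\Q),\beta_0)$ is not C-sequential. On $\Cb(\Q\times[0,1])$ there is a Markovian one that is not. The next example shows that Theorem \ref{thm:Cb} cannot be proved in ZFC for all $k_\R$-spaces.

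\begin{exa}\label{ex:diamond}
Assume $\diamondsuit$. We construct a $k_\R$-space $\Omega$ such that $\Cb(\Omega)$ has (AE) but is not C-sequential. Let $C:=\{0,1\}^\N$ with its Haar measure $\lambda$. For each limit ordinal $\delta<\omega_1$ we can choose a sequence $(\xi_{\delta,n},c_{\delta,n})_n$ in $\delta\times C$, with $\xi_{\delta,n}$ strictly increasing to $\delta$, such that every subset of $\omega_1\times C$ with uncountable projection to $\omega_1$ contains one of these sequences. Indeed, code partial functions $\omega_1\to C$ by subsets of $\omega_1\times\N$, and take the $\delta$-th sequence from the graph guessed at $\delta$ whenever its domain is cofinal in $\delta$.

Let $U_{\delta,n}$ be a clopen neighbourhood of $c_{\delta,n}$ of measure $2^{-n}$, and put
\[
C_\xi:=\{\xi\}\times C,\qquad F_\delta:=\bigcup_n\{\xi_{\delta,n}\}\times U_{\delta,n}.
\]
Call a set \emph{small} if finitely many sets $C_\xi$ and $F_\delta$ cover it. Let $\Omega$ be the topological sum of the $C_\xi$, $\xi<\omega_1$, together with a point $\infty$ whose neighbourhoods are the complements of small sets. This is a zero-dimensional Hausdorff space.

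For $\beta<\omega_1$ the subspace $\Omega_\beta:=\{\infty\}\cup\bigcup_{\xi<\beta}C_\xi$ is second countable, since $F_\delta\cap\Omega_\beta$ meets only finitely many $C_\xi$ if $\delta>\beta$. It is locally compact away from $\infty$, hence Polish. Mapping $\Omega\setminus\Omega_\beta$ to $\infty$ defines a continuous retraction $r_\beta$ onto $\Omega_\beta$. The chosen sequences are closed and discrete, so every compact set lies in some $\Omega_\beta$.

Let $f$ be continuous on compact sets and $S_\eps:=\{|f-f(\infty)|\geq\eps\}$ for $\eps>0$. Each $S_\eps\cap\Omega_\beta$ is small, so its projection has only finitely many limit points in the ordinal space $\omega_1$. Hence $S_\eps$ has countable projection and is small. Thus $f$ is continuous and $\Omega$ is a $k_\R$-space.

Let $\varphi$ be a sequentially $\beta_0$-continuous linear functional. Being bounded, it vanishes on the functions supported in $C_\xi$ for all but countably many $\xi$. For $f\in\Cb(\Omega)$ the series $f-f\circ r_\beta=\sum_{\xi\geq\beta}(f-f(\infty))\one_{C_\xi}$ has countably many non-zero terms and is $\beta_0$-convergent. So for all large $\beta$ we have $\varphi(f)=\varphi(f\circ r_\beta)$ for all $f$.

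Now let $T$ be $\tco$-bi-continuous and $K$ compact. As $[0,1]\times K$ is separable, $q(f):=\sup_{t\leq1}p_K(T(t)f)$ is a supremum of countably many such $|\varphi(f)|$. Hence there is $\beta$ with $q(f)=q(f\circ r_\beta)$ for all $f$. The seminorm $g\mapsto q(g\circ r_\beta)$ on $\Cb(\Omega_\beta)$ is tight by Proposition \ref{prop:dictionary} (c). So $q$ is tight, and $\Cb(\Omega)$ has (AE).

Finally, let $\lambda_\xi$ be the copy of $\lambda$ on $C_\xi$. For every $\eps>0$, a small Borel set has $\lambda_\xi$-measure less than $\eps$ for all but finitely many $\xi$. So $\{\lambda_\xi\mid\xi<\omega_1\}$ together with the point mass at $\infty$ is compact. It is not uniformly tight, since compact sets lie in some $\Omega_\beta$. By Proposition \ref{prop:dictionary} (c), $(\Cb(\Omega),\beta_0)$ is not C-sequential.
\end{exa}

We close with dual spaces and spaces of operators. The triples below are sequentially complete Saks spaces by \cite[Section 4]{KS22}. We write $\mu(E',E)$ for the Mackey topology and $\tau_{\mathrm{sot}}$ for the strong operator topology.

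\begin{cor}\label{cor:dual}
Let $E$ and $F$ be Banach spaces.
\begin{enumerate}
\item[(a)] $(E',\|\cdot\|,\sigma(E',E))$ has \textup{(AE)} if and only if $E$ has the Mazur property.
\item[(b)] $(E',\|\cdot\|,\mu(E',E))$ has \textup{(AE)} if and only if $(E',\mu(E',E))$ is a Mazur space. This holds if $E$ is strongly weakly compactly generated, for instance if $E=L^1(\nu)$ with $\nu$ $\sigma$-finite or $E$ is the trace class on a separable Hilbert space.
\item[(c)] If $E$ is separable, then $(\mathcal{L}(E;F),\|\cdot\|,\tau_{\mathrm{sot}})$ has \textup{(AE)}.
\end{enumerate}
\end{cor}
\begin{proof}
The equivalences in (a) and (b) follow from Theorem \ref{thm:main} (d), as $\gamma=\mu(E',E)$ in (b) by \cite[Example 2.4 (c)]{KS22}. In the examples in (b), and in (c), the mixed topology is C-sequential by \cite[Remark 3.19 (c), (d)]{KS22} and the comments following it. So Theorem \ref{thm:main} (a) applies.
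\end{proof}

In \cite[Theorems 4.7, 4.9 (b), 4.11 (b)]{KS22} quasi-equitightness in these three settings is obtained under the additional assumption that $E$ is separable, that $E$ is a Schur space and that $F$ is finite-dimensional, respectively. The necessity in (a) is essentially \cite[Example 4.2]{Fa11}.

\end{document}
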